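# Smaller fields for MSRD and PMDS codes from a twisted toric surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $h\equiv5\pmod 6$, every base field and every block size, we construct linear maximum sum-rank distance (MSRD) codes with $g$ blocks and codimension $h$ over fields of size $O(g^{h-2})$. For $h\ge 11$ and blocks of size at least $h-1$, the best previous exponents were $h-1$ in small characteristic and $h-2+\frac1{h-1}$ in large characteristic. We obtain the same improvement for partial MDS (PMDS) codes. The main ingredient is a new family of Hamming-metric linear codes, defined on a blown-up del Pezzo surface of degree six. We also reach exponent $h-\frac32$ in every characteristic when $h\equiv1,3,4\pmod6$ and $h\ge3$.

## 1. Previous work and new results

The *sum-rank weight* of $(y_1,\dots,y_g)\in(\mathbb F_{q^m}^r)^g$ is the sum over $i$ of the $\mathbb F_q$-dimension of the span of the entries of $y_i$. An $\mathbb F_{q^m}$-linear code of codimension $h\le gr$ is *MSRD* if every nonzero codeword has sum-rank weight at least $h+1$. Let $Q_{q,r,h}(g)$ be the least $q^m$ for which such a code exists. Let $p$ be the characteristic.

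### Best previous bounds

Fix $q,r,h$ and let $g\to\infty$. To my knowledge, the best exponents $e$ in bounds $Q_{q,r,h}(g)\le g^{e+o(1)}$ were the following.

* Martínez-Peñas [1] characterized the extended Moore matrices that define MSRD codes. With BCH codes he obtained $e=\lceil(1-q^{-r})(h-1)\rceil$. This equals $h-1$ when $q^r\ge h$, and in particular when $r\ge h-1$.
* Linearized Reed–Solomon codes [2], with the base field enlarged to have more than $g$ elements, give $e=r$.
* If $p>h-2$, inserting the codes of Yekhanin and Dumer [3] into [1] gives $e=h-2+\frac1{h-1}$. Liu and Xing [4] used these codes in this way for PMDS codes.
* Special constructions are known for $h\le5$ (see [3, §II]). In particular, Dumer's codes [5] give $e=3$ for $h=5$.

Yekhanin [6] recently constructed Hamming-metric codes of length $n$, distance $d$ and redundancy $(d-3)\log_qn+O(\sqrt{\log n})$. With $d=h+1$ this coefficient is $h-2$. His codes are nonlinear, so they cannot be used in [1] or [4].

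### Results

**Theorem 1.** Let $q$ be any prime power and let $r\ge1$.

**(a)** Let $h=6b-1$ with $b\ge1$. Let $s\ge r$ satisfy $q^s>b$. For every integer $g$ with
$$h/r\le g\le(q-1)(q^{2s}-q^s+1)$$
there is an explicit linear MSRD code of codimension $h$ in $(\mathbb F_{q^m}^r)^g$, where
$$m=r+2s(h-2).$$
In particular, $Q_{q,r,h}(g)=O(g^{h-2})$.

**(b)** If $h\ge3$ is odd, or $h\equiv4\pmod 6$, then $Q_{q,r,h}(g)=O(g^{h-3/2})$.

The implied constants depend on $q,r,h$. For $h\ge7$ and $r\ge h-1$ the exponents compare as follows.

| $h \bmod 6$ | previous, $p\le h-2$ | previous, $p>h-2$ | here, every $p$ |
|---|---|---|---|
| $5$ | $h-1$ | $h-2+\frac1{h-1}$ | $h-2$ |
| $1,3,4$ | $h-1$ | $h-2+\frac1{h-1}$ | $h-\frac32$ |

Thus (a) improves the record in every characteristic for $h=11,17,23,\dots$, and saves a full factor of $g$ over [1]. Part (b) improves the record when $p\le h-2$, which includes characteristic two.

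For example, take $q=2$, $r=12$, $h=11$ and $g=2^{24}-2^{12}+1$. Our field has size $2^{228}$. The BCH family of [1] gives $2^{252}$, and linearized Reed–Solomon codes give $2^{288}$.

Part (a) rests on the following theorem.

**Theorem 2.** Let $b\ge1$ and let $\ell>b$ be a prime power. There is an explicit $(12b-5)\times(\ell^2-\ell+1)$ matrix over $\mathbb F_\ell$ whose first row is all ones and in which every set of at most $6b-1$ columns is linearly independent.

The case $b=1$ recovers known parameters for distance six [5, 7].

**Corollary 3.** If $6\mid d$, then for every prime power $q$ and every $n$ there is an $\mathbb F_q$-linear code of length $n$, Hamming distance at least $d$ and redundancy at most $(d-3)\log_qn+O_d(1)$.

For these distances, linear codes therefore attain the coefficient of [6], with a bounded error term.

A *PMDS code* (also called a maximally recoverable locally repairable code) has $g$ groups of $\nu=r+a$ symbols, $a$ local checks per group and $h\le gr$ global checks. Each group can correct $a$ erasures by itself. The whole code corrects any $a$ erasures per group together with any $h$ further erasures. Its length is $n=g\nu$. Previous field sizes include:

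* $(2\nu)^r(\lfloor g/\nu\rfloor+1)^{h-1}$ [1];
* $O(\max\{g,\nu\})^{\min\{h,r\}}$ [8], see also [9];
* $n^{h-2+1/(h-1)+o(1)}$, for fixed $h$ and $\nu=o(\log g/\log\log g)$ [4].

**Corollary 4.** Let $h\equiv5\pmod6$. For all $g,r,a$ with $gr\ge h$ there is an explicit PMDS code over a field of characteristic two and size at most $(2\nu)^{2h^2}g^{h-2}$. For fixed $h$, this is $O(n^{h-2})$ when $\nu$ is bounded, and $n^{h-2+o(1)}$ when $\nu=n^{o(1)}$.

**Scope.** We obtain no improvement for $h\equiv0,2\pmod 6$. For $r\le h-2$, the known exponent $r$ is at least as good as ours. We do not claim that our exponents are optimal.

**Credit for methods.** Turning a dependent set of points into a rank two vector bundle is the Serre construction, used here as in Reider's method [10]. Producing an endomorphism of the bundle by Riemann–Roch follows Lazarsfeld [11]. Surfaces with small Picard group over the ground field were used for codes by Zarzar, by Couvreur [12], and by Blache et al. [13]. The new point is the choice of surface and divisor, for which the number of checks grows only linearly with the distance.

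## 2. The surface and the matrix

Put $k=\mathbb F_\ell$, with algebraic closure $\bar k$. Indices $i$ in this section are taken modulo $6$.

### The twisted toric surface

Let $\zeta\in\mathbb C$ be a primitive sixth root of unity, so $\zeta^2=\zeta-1$. Let $\Lambda=\mathbb Z[\zeta]$, and let $\Delta$ be the hexagon with vertices $\zeta^i$. Write Laurent polynomials as $f=\sum_{\lambda\in\Lambda}a_\lambda\chi^\lambda$ with $a_\lambda\in\bar k$, and set
$$\Phi(f)=\sum_\lambda a_\lambda^{\ell}\,\chi^{\zeta\lambda}.$$

The map $\Phi$ defines a semilinear action of $\mathrm{Gal}(\bar k/k)$. It preserves the space of Laurent polynomials supported in $j\Delta$ for every $j\ge0$. By Galois descent, the projective toric surface of $\Delta$ and its open torus descend to a smooth projective surface $S$ over $k$ and an open subset $T\subset S$.

A point of $T(k)$ is a homomorphism $t:\Lambda\to\bar k^*$ with $t(\zeta\lambda)=t(\lambda)^\ell$. These are exactly the maps
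$$u+v\zeta\longmapsto x^{u+v\ell},\qquad\text{where } x^{\ell^2-\ell+1}=1. \tag{1}$$
Hence $|T(k)|=\ell^2-\ell+1$.

We use the following standard facts about toric surfaces [14].

* Over $\bar k$, the boundary $B=S\setminus T$ is a cycle of six smooth rational curves $B_i$. The curve $B_i$ corresponds to the edge from $\zeta^i$ to $\zeta^{i+1}=\zeta^i+\zeta^{i+2}$.
* The $B_i$ generate the lattice $\operatorname{Pic}S_{\bar k}$, whose intersection form is nondegenerate.
* $B$ is ample, $K_S=-B$, and $B\cdot B_i=1$.
* $H^0(S_{\bar k},jB)$ consists of the Laurent polynomials supported in $j\Delta$.

Put $u_i=\chi^{-\zeta^i}$ and $z_i=\chi^{\zeta^{i+2}}$. Then $\operatorname{Spec}\bar k[u_i,z_i^{\pm1}]$ is a chart in which $B_i$ is given by $u_i=0$. The map $\Phi$ sends $(u_i,z_i)$ to $(u_{i+1},z_{i+1})$, so the Galois group permutes the $B_i$ transitively.

### The blow-up

Choose a generator $\theta$ of $\mathbb F_{\ell^6}^*$ and put $\theta_i=\theta^{\ell^i}$. The norm $\prod_i\theta_i$ has order $\ell-1$.

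Let $P_i\in B_i$ be the point $u_i=0$, $z_i=\theta_i$. The six points $P_i$ form one Galois orbit. Blowing them up gives a smooth projective, geometrically rational surface $X$ over $k$, which still contains $T$. Define:

* $H$, the pullback of $B$;
* $F=\sum F_i$, the exceptional divisor;
* $E=H-F=\sum E_i$, the strict transform of $B$.

Since $H\cdot E_i=F\cdot E_i=1$, we have $E\cdot E_i=0$. Therefore
$$K_X=-E,\qquad H^2=H\cdot E=6,\qquad E^2=0. \tag{2}$$

Both $H$ and $E$ are nef, meaning that they meet every effective divisor nonnegatively. Indeed, $H$ is the pullback of an ample divisor, and $E$ is effective with degree zero on each of its own components.

For $j\ge0$, the space $H^0(X_{\bar k},jH-tF)$ equals
$$W(j,t)=\{f:\ \operatorname{supp}f\subseteq j\Delta,\ \ u_i^jf\in(u_i,\ z_i-\theta_i)^t\ \text{ for all }i\}.$$
The vanishing condition is empty when $t\le0$. Put
$$A_j=jH-(j-2)F=2H+(j-2)E.$$

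**Lemma 5.**

1. Over $\bar k$, the class of any line bundle defined over $k$ is $\alpha H+\beta E$ for some $\alpha,\beta\in\mathbb Z$.
2. If $0\le j<\ell-1$, the only effective divisor linearly equivalent to $jE$ is $jE$.
3. $h^0(A_j)\le12j-5$ for all $j\ge1$.

*Proof.* (1) We have $\operatorname{Pic}X_{\bar k}=\operatorname{Pic}S_{\bar k}\oplus\bigoplus_i\mathbb ZF_i$. A Galois-invariant class therefore has the form $C+tF$, with $C\in\operatorname{Pic}S_{\bar k}$ invariant. The integer $c=C\cdot B_i$ does not depend on $i$. So $C-cB$ is orthogonal to every $B_i$, and hence is zero. Finally, $F=H-E$.

(2) It suffices to show $W(j,j)\subseteq W(j-1,j-1)$ for $1\le j<\ell-1$, because $W(0,0)=\bar k$.

Take $f=\sum a_\lambda\chi^\lambda\in W(j,j)$, and let $v_i=a_{j\zeta^i}$ be its vertex coefficients. The restriction of $u_i^jf$ to $u_i=0$ is
$$e_i(z_i)=\sum_{t=0}^j a_{j\zeta^i+t\zeta^{i+2}}\,z_i^t.$$
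It has constant term $v_i$, its coefficient of $z_i^j$ is $v_{i+1}$, and it is divisible by $(z_i-\theta_i)^j$. Thus
$$e_i=v_{i+1}(z_i-\theta_i)^j,\qquad v_i=(-\theta_i)^jv_{i+1}.$$

Going once around the hexagon gives $v_0=(\prod_i\theta_i)^jv_0$. Since $0<j<\ell-1$, this forces $v_0=0$. Hence all $v_i$ and all $e_i$ vanish, so $f$ is supported in $(j-1)\Delta$. Dividing $u_i^jf$ by $u_i$ lowers its order at $P_i$ by one. Therefore $f\in W(j-1,j-1)$.

(3) The hexagon $\Delta$ contains seven lattice points, so $h^0(A_1)=7$.

The divisor $A_j$ has degree two on each $E_i\cong\mathbb P^1$. A section of $A_j|_E$ consists of six binary quadratic forms that agree at the six nodes of $E$. These six conditions are independent, because a binary quadratic form can take arbitrary values at two distinct points. So $h^0(A_j|_E)=18-6=12$. The exact sequence
$$0\to\mathcal O(A_{j-1})\to\mathcal O(A_j)\to\mathcal O(A_j)|_E\to0$$
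now gives $h^0(A_j)\le h^0(A_{j-1})+12$. ∎

### The matrix

Let
$$R=H^0(X,A_b)=\{f\in W(b,b-2):\Phi(f)=f\}.$$
This $k$-vector space can be computed by linear algebra, and its elements have coefficients in $\mathbb F_{\ell^6}$. It contains the constant $1$ and has dimension at most $12b-5$.

Take a basis of $R$ beginning with $1$ and evaluate it at the points (1). Add zero rows if necessary to reach $12b-5$ rows. This is the matrix of Theorem 2.

## 3. Proof of Theorem 2

Suppose that some set of at most $6b-1$ columns is dependent. Then there are a set $Z\subseteq T(k)$ of size $w$, with $1\le w\le6b-1$, and scalars $c_z\in k^*$ such that
$$\sum_{z\in Z}c_zf(z)=0\qquad\text{for all }f\in R. \tag{3}$$
Put $L=A_b-K_X=2H+(b-1)E$. By (2), $L^2=24b$.

**Step 1: a vector bundle.** We claim that there is an exact sequence over $k$,
$$0\to\mathcal O_X\to\mathcal V\to I_Z(L)\to0, \tag{4}$$
with $\mathcal V$ locally free of rank two. This is the Serre construction [15, §5.1]. We recall the argument to show that it works over $k$.

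The sequence $0\to I_Z(L)\to\mathcal O(L)\to\mathcal O_Z(L)\to0$ gives an exact sequence
$$\operatorname{Ext}^1(I_Z(L),\mathcal O)\to\operatorname{Ext}^2(\mathcal O_Z(L),\mathcal O)\to\operatorname{Ext}^2(\mathcal O(L),\mathcal O).$$
By Serre duality, the second arrow is dual to the evaluation map $R=H^0(K_X+L)\to k^Z$. By (3), the vector $(c_z)$ lies in its kernel. It therefore lifts to the class of an extension (4).

The first arrow records the local classes of this extension in
$$\operatorname{Ext}^1_{\mathcal O_z}(\mathfrak m_z,\mathcal O_z)\cong\operatorname{Ext}^2_{\mathcal O_z}(k,\mathcal O_z)\cong k.$$
Since $c_z\ne0$, the class at $z$ is a nonzero multiple of the Koszul extension $0\to\mathcal O_z\to\mathcal O_z^2\to\mathfrak m_z\to0$. Hence $\mathcal V$ is free at each $z\in Z$. It is clearly locally free away from $Z$. From (4), $c_1(\mathcal V)=L$ and $c_2(\mathcal V)=w$.

**Step 2: a nilpotent endomorphism defined over $k$.** Since $\chi(\mathcal O_X)=1$, Riemann–Roch gives
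$$\chi(\mathcal V\otimes\mathcal V^\vee)=4+c_1^2-4c_2=4+24b-4w\ge8.$$
Since $-K_X=E$ is effective, Serre duality gives
$$h^2(\mathcal V\otimes\mathcal V^\vee)=h^0(\mathcal V\otimes\mathcal V^\vee(-E))\le h^0(\mathcal V\otimes\mathcal V^\vee).$$
Consequently $\dim_k\operatorname{End}(\mathcal V)\ge4$.

Trace and determinant take values in $H^0(\mathcal O_X)=k$. They are forms of degrees one and two on $\operatorname{End}(\mathcal V)$. As $1+2<4$, the Chevalley–Warning theorem gives a common zero $\varphi\ne0$. By Cayley–Hamilton, $\varphi^2=0$.

**Step 3: two line bundles defined over $k$.** The kernel of $\varphi$ is reflexive of rank one, so it is a line bundle $\mathcal O(M)$. The image of $\varphi$ is torsion-free of rank one, so it is $I_Y(D)$ for a divisor $D$ and a finite subscheme $Y$. Comparing Chern classes in $0\to\mathcal O(M)\to\mathcal V\to I_Y(D)\to0$ gives
$$M+D\sim L,\qquad M\cdot D=w-\deg Y\le w. \tag{5}$$

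The inclusion $\operatorname{im}\varphi\subseteq\ker\varphi$ extends to a nonzero map $\mathcal O(D)\to\mathcal O(M)$ of double duals. So the class $M-D$ is effective.

Because $\varphi$ is defined over $k$, Lemma 5(1) applies. Thus
$$D\sim\alpha H+\beta E,\qquad M\sim(2-\alpha)H+(b-1-\beta)E$$
for integers $\alpha,\beta$. Since $E$ is nef, $0\le(M-D)\cdot E=12(1-\alpha)$. Hence $\alpha\le1$.

It follows that $M\cdot E=6(2-\alpha)>0$. So $-M$ is not effective, and there is no nonzero map $\mathcal O(M)\to\mathcal O_X$. By (4), the composite $\mathcal O(M)\to\mathcal V\to I_Z(L)$ is then nonzero. It defines an effective divisor $\Gamma\sim D$ that contains $Z$. In particular, $6\alpha=\Gamma\cdot E\ge0$.

**Step 4: the contradiction.** Two cases remain.

* If $\alpha=1$, then $M\cdot D=H^2+(b-1)H\cdot E=6b>w$. This contradicts (5).
* If $\alpha=0$, then $6\beta=\Gamma\cdot H\ge0$ and $12\beta=M\cdot D\le w<6b$. Thus $0\le\beta<b/2<\ell-1$. Lemma 5(2) gives $\Gamma=\beta E$, which is disjoint from $T$. This contradicts $\emptyset\ne Z\subseteq\Gamma\cap T$. ∎

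## 4. Proofs of Theorem 1(a) and Corollary 3

We use the sufficiency half of the main characterization in [1, §3.3].

**Proposition 6 (Martínez-Peñas).** Let $\mathcal H_1,\dots,\mathcal H_\mu$ be $r$-dimensional $\mathbb F_q$-subspaces of $\mathbb F_{q^m}$ such that the sum of any $h$ or fewer of them is direct. Assume $h\le(q-1)\mu r$. Let $\omega_{i1},\dots,\omega_{ir}$ be a basis of $\mathcal H_i$, and let $\gamma$ generate $\mathbb F_{q^m}^*$. Then the $(q-1)\mu$ blocks
$$\Big(\omega_{ij}^{\,q^t}\,\gamma^{\,e(q^t-1)/(q-1)}\Big)_{0\le t<h,\ 1\le j\le r}\qquad(1\le i\le\mu,\ \ 0\le e\le q-2)$$
form a parity-check matrix of an MSRD code of codimension $h$.

Keeping any $g\ge h/r$ of the blocks again gives an MSRD code of codimension $h$. Indeed, the distance cannot decrease, and any $h$ columns remain independent.

*Proof of Theorem 1(a).* Apply Theorem 2 with $\ell=q^s$. Since $12b-5=2h-3$, the columns have the form $(1,v_x)$ with $v_x\in\mathbb F_\ell^{2h-4}$. Choose an $r$-dimensional $\mathbb F_q$-subspace $U\subseteq\mathbb F_\ell$, and put
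$$\mathcal H_x=\{(c,cv_x):c\in U\}\subseteq U\oplus\mathbb F_\ell^{2h-4}.$$

The ambient space has $\mathbb F_q$-dimension $m=r+2s(h-2)$, so we may identify it with $\mathbb F_{q^m}$. There are $q^{2s}-q^s+1$ subspaces $\mathcal H_x$, each of dimension $r$. By Theorem 2, the sum of any $h$ or fewer is direct. Proposition 6 gives the code.

For given $g$, the least admissible $s$ satisfies $q^{2s}=O(g)$. Hence $q^m=O(g^{h-2})$. ∎

*Proof of Corollary 3.* Take $d=6b$, $r=1$, $U=\mathbb F_q$ and $s=b+\lceil\frac12\log_qn\rceil$. Then $q^s>b$ and $q^{2s}-q^s+1\ge q^{2s}/2\ge n$. Any $n$ of the vectors $(1,v_x)$, written over $\mathbb F_q$, form the parity-check matrix of a code of distance at least $d$. It has $1+2s(d-3)=(d-3)\log_qn+O_d(1)$ rows. ∎

## 5. Proof of Theorem 1(b)

### The case $h=6b-2$

Take the matrix of Theorem 2 with $\ell=q^s>b$ and $s\ge r$. Pass to the quotient of $\mathbb F_\ell^{12b-5}$ by the span of one column. The other columns give $\ell^2-\ell$ nonzero vectors in $\mathbb F_\ell^{2h-2}$, any $h$ or fewer of which are independent.

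A uniformly random linear functional is nonzero on each of them with probability $1-1/\ell$. So some functional is nonzero on at least $(\ell-1)^2$ of them. Keep those vectors, take the functional as the first coordinate, and rescale each vector so that this coordinate is $1$.

The argument of Section 4 now gives MSRD codes with up to $(q-1)(q^s-1)^2$ blocks and $m=r+s(2h-3)$. Hence $Q_{q,r,h}(g)=O(g^{h-3/2})$.

### The case $h=2t+1$, $t\ge1$

We combine quadratic checks of Delsarte–Goethals type [16] with random checks. This case is an existence proof.

Put $u=q^r$. Let $e\ge1$ be least with $N=u^{2e}\ge2g$, so that $N=O(g)$. On $\mathbb F_N$ write $\sigma(x)=x^u$ and $\bar x=\sigma^e(x)$. Define
$$\phi(x)=\big(x\bar x,\ x\sigma(\bar x),\ \dots,\ x\sigma^t(\bar x)\big)\in\mathbb F_{u^e}\oplus\mathbb F_N^{\,t}.$$
The target space has $N^{t+1/2}$ elements.

Consider a relation $\sum_{i=1}^wc_i\phi(x_i)=0$ with distinct $x_i$, coefficients $c_i\in\mathbb F_u^*$, and $1\le w\le h$. Put
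$$S_j=\sum_ic_i\,x_i\,\sigma^j(\bar x_i).$$
Then $S_j=0$ for $0\le j\le t$. Since $S_{-j}=\sigma^{-j}(\overline{S_j})$, we have $S_j=0$ for all $|j|\le t$.

Let $G=(\sigma^j(x_i))_{0\le j\le t,\ 1\le i\le w}$. The $(j,j')$ entry of $G\operatorname{diag}(c_i)\bar G^{\mathsf T}$ is $\sigma^j(S_{j'-j})=0$. Therefore
$$2\operatorname{rank}G\le w\le2t+1.$$
The Moore matrix $G$ has rank $\min\{t+1,\rho\}$, where $\rho=\dim_{\mathbb F_u}\langle x_1,\dots,x_w\rangle$. Hence $\rho\le t$.

A relation is thus determined by $t$ elements of $\mathbb F_N$ and a bounded number of coefficients from $\mathbb F_u$. So there are at most $CN^t$ relations, for a constant $C=C(u,h)\ge1$.

Let $v$ be least with $u^v\ge2CN^{t-1}$. Append to each $\phi(x)$ an independent, uniformly random vector $\psi(x)\in\mathbb F_u^v$. Each relation survives with probability $u^{-v}$. For some choice of $\psi$, therefore, at most $N/2$ relations survive. Delete one point from each of them.

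At least $N/2\ge g$ vectors $(\phi(x),\psi(x))$ remain, and any $h$ or fewer are independent over $\mathbb F_u$. They lie in a space of size
$$N^{t+1/2}u^v=O(N^{2t-1/2})=O(g^{h-3/2}).$$
The $\mathbb F_u$-lines they span are $r$-dimensional $\mathbb F_q$-subspaces. Proposition 6 completes the proof. ∎

## 6. Proof of Corollary 4

We use the reduction underlying [8, 9]. Let $q$ be a power of two with $\nu\le q<2\nu$. Put
$$t=\min\{r,h\},\qquad s=h+\lceil\tfrac12\log_qg\rceil.$$
Theorem 1(a) gives an MSRD code $\mathcal C\subseteq(\mathbb F_{q^m}^t)^g$ of codimension $h$, with
$$q^m=q^{t+2s(h-2)}\le q^{h+(2h+2)(h-2)}g^{h-2}\le(2\nu)^{2h^2}g^{h-2}.$$

Form the $(a+t)\times\nu$ Vandermonde matrix on $\nu$ distinct elements of $\mathbb F_q$. Let $G_1$ be its first $a$ rows and $G_2$ its last $t$ rows. Define
$$\mathcal P=\{(y_1,\dots,y_g)\in(\mathbb F_{q^m}^\nu)^g:\ G_1y_i=0\text{ for all }i,\ \ (G_2y_1,\dots,G_2y_g)\in\mathcal C\}.$$
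This code has $a$ MDS checks per group and $h$ global checks.

Suppose a word of $\mathcal P$ is supported on a pattern with $a+h_i$ positions in group $i$, where $h_i\ge0$ and $\sum h_i=h$. Then $h_i\le t$.

The solutions of $G_1y_i=0$ supported on those positions have a basis of $h_i$ vectors with entries in $\mathbb F_q$. So the entries of $G_2y_i$ span an $\mathbb F_q$-space of dimension at most $h_i$. The word $(G_2y_i)_i\in\mathcal C$ therefore has sum-rank weight at most $h$, and must be zero.

Each $y_i$ is now annihilated by a Vandermonde matrix with $a+t$ rows and has at most $a+t$ nonzero entries. Hence $y_i=0$. Every such erasure pattern is therefore correctable, and $\mathcal P$ is PMDS. ∎

For bounded $\nu$, the same reduction turns Theorem 1(b) into PMDS codes over fields of characteristic two and size $O(n^{h-3/2})$.
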